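# The exact rate of almost-sure termination for probabilistic simple types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Heijltjes proved that a typed term of the probabilistic Functional Machine Calculus terminates with at least the probability stated by its type. We determine how fast this probability is approached. If all loops carry data of order less than $k$, the error falls to $2^{-n}$ within $f(n)$ steps, where $f$ is a provably total function of the arithmetic fragment $I\Sigma_k$. This is optimal for every $k\ge1$, although the calculus has no natural numbers and no recursor. It follows that the original termination theorem is unprovable in Peano arithmetic. Our upper bound holds for a larger type system, which also types loops whose exit probability changes from round to round.

## 1. Introduction

The probabilistic Functional Machine Calculus (PFMC) is a $\lambda$-calculus with fair coins, labelled exits and loops. Its types record a probability for each exit. The main theorem of Dal Lago and Heijltjes is the following.

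> **Theorem [1].** If $\vdash M:\varepsilon\Rightarrow\delta$, then $M$ terminates with probability at least the total mass of $\delta$.

### Previous results

On running time, [1] shows that typed ground terms of total mass one are finite Markov chains with finite expected running time. It also gives one higher-order typed term with infinite expected running time. It gives no upper bound for general typed terms, and we know of no later one. Its Section 8 names a main limitation of the type system: exit probabilities must stay fixed during a loop.

For related models the following is known.

- Brázdil, Kiefer, Kučera and Hutařová Vařeková [2] proved tight tail bounds for probabilistic pushdown automata. These tails decay at least polynomially.
- Dal Lago, Fiorillo and Pistone [3] proved that a class of higher-order recursion schemes with bounded duplication has algebraic generating functions.
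- Breuvart, Dal Lago and Herrou [4] proved almost-sure termination for Gödel's System T extended with geometric sampling, and approximated such programs within System T. This is the precedent for our use of System T. Their calculus contains System T, so very long runs are automatic there.
- Majumdar and Sathiyanarayana [5] used a stochastic Hydra game, with nondeterminism and explicit data, to show that proofs of positive almost-sure termination need transfinite ordinals.

### New results

A derivation has *rank at most $k$* if the stack carried by each of its loops holds only data of order less than $k$. Rank 1 allows loops over ground computations, such as coins. Types outside loop stacks are unrestricted. Section 2 gives the precise definitions.

Let $\mathcal F_k$ be the class of provably total computable functions of $I\Sigma_k$, which is Peano arithmetic (PA) with induction restricted to $\Sigma_k$ formulas. Thus $\mathcal F_1$ consists of the primitive recursive functions.

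We extend the *original system* of [1] to a *convex system*. Here a result type $D$ carries a finite set $V_D$ of exit distributions rather than a single one. For a *payoff* $u:\text{labels}\to[0,1]$, put
$$D(u)=\min_{v\in V_D}\sum_i v_i\,u(i).$$
Write $\mathrm{time}(M)$ for the number of machine steps and $\mathrm{toss}(M)\le \mathrm{time}(M)$ for the number of coin tosses.

**Theorem A (upper bound).** Let $k\geq1$, and let $\vdash M:\varepsilon\Rightarrow D$ have a derivation of rank at most $k$ in the convex system. From the derivation one can compute a definition of a function $f\in\mathcal F_k$ such that, for all $n$ and all payoffs $u$,
$$\mathbb E\big[\,u(\text{exit label})\cdot\mathbf 1\{\mathrm{time}(M)\le f(n)\}\,\big]\ \ge\ D(u)-2^{-n}.$$
In particular, for an original type with exit probabilities $p_i$ and any set $J$ of labels,
$$\Pr[\,M\text{ exits in }J\text{ within }f(n)\text{ steps}\,]\ \ge\ \sum_{i\in J}p_i-2^{-n}.$$

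Letting $n\to\infty$ recovers the theorem of [1].

**Theorem B (matching lower bound).** For every $k\ge1$ and every $f\in\mathcal F_k$ there is a closed term $M$, with a derivation of $\vdash M:\varepsilon\Rightarrow1\star$ of rank at most $k$ in the original system, such that
$$\Pr[\,\mathrm{toss}(M)>f(n)\,]\ \ge\ \frac1{n+1}\qquad\text{for all }n.$$

Here $1\star$ says that $M$ exits with the label $\star$ with probability one.

Call a closed term a *total program* if it has a type $\varepsilon\Rightarrow D$ in which every distribution has mass one. The following holds for both type systems.

**Corollary C.** Let $k\ge1$.

1. Let $\varphi:\mathbb N\to[0,\infty)$ be nondecreasing. Then $\mathbb E\,\varphi(\mathrm{time}(M))<\infty$ for all total programs of rank at most $k$ if and only if $\varphi(f(n))=O(n)$ for every $f\in\mathcal F_k$.
2. Some total program of rank 1 has $\mathbb E\log^*\mathrm{time}(M)=\infty$. The expected inverse Ackermann function of the running time is finite for all total programs of rank 1, but infinite for one of rank 2.
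3. $I\Sigma_k$ does not prove that all total programs of rank at most $k$ terminate almost surely. PA does not prove the main theorem of [1].

### Sources of the methods

The upper bound combines Tait's reducibility [11], as adapted in [1], with majorants in the style of Howard [12]. Describing sets of distributions by their worst-case payoffs follows McIver and Morgan [13]. The additional device is a logical relation indexed by *clocks*. It saves one type level, which makes the bound sharp.

The lower bound adapts Gentzen's jump argument and the classical representation of ordinals by iteration functionals (see [14, 15]). The additional idea is that the number of independent copies of a program can replace a numerical argument.

## 2. The calculus and its types

### 2.1 The machine

The terms of the PFMC are
$$M,N::=x\mid\langle x\rangle.M\mid[N].M\mid i\mid M;i{\to}N\mid M^i\mid ?a.M .$$
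Here $i$ ranges over labels, including $\star,\top,\bot$. Both $\langle x\rangle$ and $?a$ are binders, and substitution avoids capture.

A state $(S,M,K)$ has an argument stack $S$, written with its top on the right, and a continuation stack $K$. The transitions are those of [1]:
$$
\begin{aligned}
(S,[N].M,K)&\to(S\,N,M,K), & (S\,N,\langle x\rangle.M,K)&\to(S,M\{N/x\},K),\\
(S,\,M;i{\to}N,\,K)&\to(S,M,(i{\to}N)K), & (S,M^i,K)&\to(S,M,(i{\to}M^i)K),\\
(S,i,(i{\to}N)K)&\to(S,N,K), & (S,j,(i{\to}N)K)&\to(S,j,K)\quad(j\ne i).
\end{aligned}
$$
In addition, $(S,?a.M,K)$ tosses a fresh fair coin and moves to $(S,M\{\top/a\},K)$ or $(S,M\{\bot/a\},K)$.

The run of $(S,M)$ starts at $(S,M,\varepsilon)$. It has *outcome* $(\ell,U,i)$ if it reaches $(U,i,\varepsilon)$ in $\ell$ steps. A run that diverges or gets stuck has no outcome and has infinite time. We write $\mathrm{toss}(S,M)$ for its number of tosses, and omit $S$ when it is empty.

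A run with an outcome can be replayed with extra entries beneath either stack. Hence, if $(S,M)$ has outcome $(\ell,U,j)$, then on the same tosses:

- $(RS,M)$ has outcome $(\ell,RU,j)$.
- If $j\ne i$, both $(S,\,M;i{\to}N)$ and $(S,M^i)$ have outcome $(\ell+2,U,j)$.
- If $j=i$, these two runs reach $(U,N,\varepsilon)$ and $(U,M^i,\varepsilon)$ respectively after $\ell+2$ steps. They then continue with fresh tosses.

### 2.2 Types

A *type* has the form $\sigma\Rightarrow D$. The *stack type* $\sigma$ is a finite list of types. We write all stack types with the top on the right, whereas [1] reverses inputs.

A *result type* $D$ consists of:

- a finite nonempty set $V_D$ of finitely supported rational sub-probability vectors on labels;
- a stack type $D_i$ for each label $i$ in $I_D=\{i: v_i>0\text{ for some }v\in V_D\}$.

We write $0$ for the result type with $V=\{0\}$, and $1i$ for the point mass at $i$ with empty stack type. The result type $\rho D$ puts $\rho$ beneath each $D_i$. The vector $v^{-i}$ is $v$ with coordinate $i$ set to zero.

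The convex system has the following rules. An unchanged context $\Gamma$ is omitted.

| Rule | Premises | Conclusion |
|---|---|---|
| var | $x:t$ is in $\Gamma$ | $x:t$ |
| zero | none | $M:\varepsilon\Rightarrow0$ |
| choice | none | $i:\varepsilon\Rightarrow1i$ |
| pop | $x:t\vdash M:\sigma\Rightarrow D$ | $\langle x\rangle.M:\sigma t\Rightarrow D$ |
| push | $N:t$ and $M:\sigma t\Rightarrow D$ | $[N].M:\sigma\Rightarrow D$ |
| expand | $M:\sigma\Rightarrow D$ | $M:\rho\sigma\Rightarrow\rho D$ |
| skip | $M:\sigma\Rightarrow D$, $\ i\notin I_D$ | $M;i{\to}N:\sigma\Rightarrow D$, or $M^i:\sigma\Rightarrow D$ |
| sample | $a:(\varepsilon\Rightarrow1\top)\vdash M:\sigma\Rightarrow D$ and $a:(\varepsilon\Rightarrow1\bot)\vdash M:\sigma\Rightarrow E$ | $?a.M:\sigma\Rightarrow F$ |
| seq | $M:\sigma\Rightarrow D$, $\ i\in I_D$, $\ N:D_i\Rightarrow E$ | $M;i{\to}N:\sigma\Rightarrow F$ |
| loop | $M:\sigma\Rightarrow D$, $\ i\in I_D$, $\ D_i=\sigma$, $\ v_i<1$ for all $v\in V_D$ | $M^i:\sigma\Rightarrow F$ |
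| sub | $M:\sigma\Rightarrow D$, and each $v\in V_D$ is coordinatewise at least some convex combination of $V_F$ | $M:\sigma\Rightarrow F$ |

With $v\in V_D$ and $w\in V_E$, the set $V_F$ is
$$
\text{(sample)}\ \ \Big\{\frac{v+w}2\Big\},\qquad
\text{(seq)}\ \ \{v^{-i}+v_iw\},\qquad
\text{(loop)}\ \ \Big\{\frac{v^{-i}}{1-v_i}\Big\}.
$$
In these three rules $F$ inherits its stack types from the premises, ignoring $D_i$ in (seq) and (loop). Two stack types inherited for the same label must be equal. In (sub), $D$ and $F$ must have equal stack types at common labels.

The original system is the fragment without (sub) in which every $V_D$ is a singleton. In [1], types may be padded with summands of probability zero. Deleting these everywhere gives a derivation in our presentation, with (skip) covering the probability-zero cases of sequencing and iteration.

A type $\sigma\Rightarrow D$ is *ground*, and has *order* 0, if $\sigma$ and all $D_i$ are empty. Otherwise its order is one more than the largest order of an entry of $\sigma$ or of some $D_i$. For $k\ge1$, a derivation has **rank at most $k$** if, in each use of (loop), all entries of $\sigma$ have order less than $k$.

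**Example.** Let $t$ be the ground type with $V=\{\frac12\top+\frac12\bot,\ 1\top\}$. By (sub), $?a.a:t$. If $x:t$, then $x;\bot{\to}x$ has vectors $\frac34\top+\frac14\bot$ and $1\top$, so it too has type $t$ by (sub). Therefore
$$B=\langle x\rangle.\big(x;\bot{\to}[x;\bot{\to}x].\star\big)$$
has input $t$ and vectors $\frac12\top+\frac12\star$ and $1\top$, with stack type $t$ at $\star$. We obtain $\vdash[?a.a].(B^\star):\varepsilon\Rightarrow1\top$.

The successive exit probabilities of this loop are $\frac12,\frac34,\frac{15}{16},\dots$. It is a loop of the kind that [1, §8] identifies as beyond the original system.

## 3. Two classical facts

We use System T with finite products, interpreted in the full set-theoretic model. The type $\mathbb N$ has level 0. A product has the largest level of its factors. The type $A\to B$ has level $\max(\mathrm{lev}A+1,\mathrm{lev}B)$.

The fragment $\mathbf T_j$ allows recursion only at result types of level at most $j$, and allows $\lambda$-abstraction at all types. Products are a convenience: the usual coding of tuples reduces simultaneous recursion to single recursion at the same level.

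**Fact 1** (Parsons [6]; see also [7]). For $k\ge1$, the functions on $\mathbb N$ definable in $\mathbf T_{k-1}$ are exactly those in $\mathcal F_k$. In particular, $\mathcal F_k$ contains the primitive recursive functions and is closed under composition and primitive recursion.

All ordinals below are less than $\varepsilon_0$. Put $\omega_0(d)=d$ and $\omega_{j+1}(d)=\omega^{\omega_j(d)}$. Call $\beta$ a *multiple of $\omega^\alpha$* if all exponents in its Cantor normal form are at least $\alpha$. This includes $\beta=0$.

When $\beta$ is a multiple of the power added to it and $\lambda$ is a limit, the standard fundamental sequences are
$$(\beta+\omega^{\alpha+1})[m]=\beta+\omega^\alpha(m+1),\qquad(\beta+\omega^\lambda)[m]=\beta+\omega^{\lambda[m]}.$$
The Hardy functions are
$$H_0(m)=m,\qquad H_{\alpha+1}(m)=H_\alpha(m+1),\qquad H_\lambda(m)=H_{\lambda[m]}(m).$$

**Fact 2** ([8, 9, 10]). Each $H_\alpha$ is increasing. For $k\ge1$, every unary function in $\mathcal F_k$ is eventually dominated by $H_{\omega_k(d)}$ for some $d\in\mathbb N$.

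## 4. The upper bound

A ground term is naturally majorized by a function from precision to time, which has level 1. A direct interpretation therefore sends order $j$ to level $j+1$, and gives only $\mathcal F_{k+1}$. To save a level, we omit ground arguments from majorants and absorb their cost into the unit in which time is measured.

### 4.1 Majorants

For a stack type $\sigma$, let $\sigma^\circ$ be $\sigma$ with its ground entries deleted. Define types of System T by
$$
(t_1\cdots t_r)^*=t_1^*\times\dots\times t_r^*,\qquad
D^*=\mathbb N\times\prod_{i\in I_D}D_i^*,\qquad
(\sigma\Rightarrow D)^*=(\sigma^\circ)^*\to\mathbb N\to D^*.
$$
For ground $t$ we identify $t^*$ with $\mathbb N\to\mathbb N$. By induction,
$$\mathrm{lev}(t^*)\le\max(1,\mathrm{ord}\,t).\tag{1}$$
Indeed, let $t$ have order $r\ge1$. The entries of $\sigma^\circ$ have order between 1 and $r-1$, so their majorants have level at most $r-1$. The majorants of the outputs have level at most $r$.

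Elements $c\in D^*$ are called *budgets*. We write $|c|$ for the first component and $c[i]\in D_i^*$ for the component at $i$. We use the following operations.

- The order $\le$, the maximum $\vee$ and the element $0$ are defined pointwise at all types.
- If two budgets have different label sets, $c\vee c'$ keeps the components that occur in only one of them.
- $c^{-i}$ drops the component $c[i]$, and $c+r$ adds $r$ to $|c|$.
- For $h:\mathbb N\to\mathbb N$, put $h*m=h(m)$ on $\mathbb N$, and extend $h*{}$ pointwise to products and function types.
- For $a\in\sigma^*$, the tuple $a^\circ$ omits the ground positions. For $a\in(\sigma^\circ)^*$, the tuple $a^+\in\sigma^*$ has the identity function $\mathrm{id}$ inserted at each ground position.
- For $a\in\sigma^*$, put
$$h_a(n)=n+\sum_{r\le n}\ \sum_{g}g(r),$$
where $g$ ranges over the components of $a$ at ground positions. This function is strictly increasing and is at least each such $g$.

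All these operations are definable in $\mathbf T_0$. So is the maximum $\bigvee_{s<\nu}c_s$ of a given sequence at any type, since it is computed pointwise by recursion at type $\mathbb N$.

### 4.2 The logical relation

A *clock* is a function $b:\mathbb N\to\mathbb N$ with $b(m+1)\ge2b(m)+2$ for all $m$. Since $b(m+r)+2\ge2^r(b(m)+2)$, every clock satisfies
$$b(m)+b(m')+2\le b(\max(m,m')+1),\qquad r\,(b(m)+2)\le b(m+r).\tag{2}$$
If $h$ is strictly increasing, then $b\circ h$ is a clock and $b\circ h\ge b$.

We define a relation $M\Vdash_bG$ between terms and elements $G\in t^*$, by induction on $t$. It extends componentwise to stacks and substitutions. Let $t=\sigma\Rightarrow D$.

- For $c\in D^*$, an outcome $(\ell,U,i)$ is *$(b,c)$-good* if $i\in I_D$, $\ \ell\le b(|c|)$ and $U\Vdash_bc[i]$.
- We write $(S,M)\models_b^\eta c$ if, for every payoff $u$,
$$\mathbb E\big[u(\text{exit label})\cdot\mathbf 1\{(S,M)\text{ has a }(b,c)\text{-good outcome}\}\big]\ \ge\ D(u)-\eta .$$
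- $M\Vdash_bG$ means that for all clocks $b'\ge b$, all $a\in(\sigma^\circ)^*$, all stacks $S\Vdash_{b'}a^+$ and all $n$,
$$(S,M)\models_{b'}^{2^{-n}}G\,a\,n.$$

The PFMC types are left implicit in this notation.

**Lemma 1.** Let $h$ be strictly increasing.

(a) If $b\le b'$, $G\le G'$ and $M\Vdash_bG$, then $M\Vdash_{b'}G'$. Goodness and $\models$ are likewise preserved by enlarging the clock and the budget.

(b) At a ground type, $M\Vdash_bh$ implies $M\Vdash_{b\circ h}\mathrm{id}$.

(c) If $M\Vdash_{b\circ h}G$, then $M\Vdash_bh*G$. If $(S,M)\models^\eta_{b\circ h}c$, then $(S,M)\models^\eta_bh*c$.

*Proof.* (a) Use induction on the type. The hypothesis for the output types gives the claim for goodness, and hence for $\models$. The claim for $\Vdash$ follows, because enlarging $b$ only reduces the set of clocks quantified over.

(b) At error $2^{-n}$, both statements ask for the time bound $b(h(n))$.

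(c) Use induction on the type. By the hypothesis for the output types, a $(b\circ h,c)$-good outcome is $(b,h*c)$-good. This proves the second claim.

For the first, let $b'\ge b$ and $S\Vdash_{b'}a^+$. By (a), $S\Vdash_{b'\circ h}a^+$. Also $b'\circ h\ge b\circ h$, so $(S,M)\models^{2^{-n}}_{b'\circ h}G\,a\,n$. The second claim gives $(S,M)\models^{2^{-n}}_{b'}(h*G)\,a\,n$. ∎

**Lemma 2.** If $M\Vdash_bG$ at type $\sigma\Rightarrow D$ and $S\Vdash_ba$ with $a\in\sigma^*$, then
$$(S,M)\models_b^{2^{-n}}h_a*(G\,a^\circ\,n).$$

*Proof.* By Lemma 1(a,b), $S\Vdash_{b\circ h_a}(a^\circ)^+$. Apply the definition of $M\Vdash_bG$ at the clock $b\circ h_a$, and then Lemma 1(c). ∎

### 4.3 The fundamental lemma

For a context $\Gamma$, let $\Gamma^*$ be the product of the majorant types of its variables.

**Lemma 3.** For each derivation of $\Gamma\vdash M:\sigma\Rightarrow D$ of rank at most $k$, one can construct a closed $\mathbf T_{k-1}$-term
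$$C_M:\Gamma^*\to\sigma^*\to\mathbb N\to D^*$$
with the following property. For every clock $b$, every substitution $\mu\Vdash_be$, every stack $S\Vdash_ba$ and every $n$,
$$(S,\mu M)\models_b^{2^{-n}}C_M\,e\,a\,n.\tag{3}$$
Consequently $\mu M\Vdash_bG_Me$, where $G_Me=\lambda a.\,C_M\,e\,a^+$.

*Proof.* The consequence follows from (3), because $\mu\Vdash_{b'}e$ for all $b'\ge b$. We prove (3) by induction on the derivation. In each case we specify the budget for the conclusion as a function of $e,a,n$. It never depends on $b,\mu,S$ or the payoff.

**(var).** Take $h_a*(e_x\,a^\circ\,n)$ and use Lemma 2.

**(zero), (choice).** Take the budget $0$. In the first case $D(u)=0$. In the second, the outcome is $(0,\varepsilon,i)$ with certainty.

**(pop).** Write $a=(a',y)$, where $y$ majorizes the top entry $N$ of the stack. Take $C_M\,(e,y)\,a'\,n+1$. After one step the machine runs $M$ under the substitution $\mu[x:=N]$, to which the induction hypothesis applies.

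**(push).** Take $C_M\,e\,(a,G_Ne)\,n+1$. After one step the stack is $S\,(\mu N)$, and $S\,(\mu N)\Vdash_b(a,G_Ne)$.

**(expand).** Write $a=(a_\rho,a_\sigma)$. Take $C_M\,e\,a_\sigma\,n$ and prefix each output component by $a_\rho$. The lower part of the stack is returned unchanged.

**(skip).** Take $C_M\,e\,a\,n+1$. A good outcome of $\mu M$ has a label other than $i$, and is passed on after two extra steps.

**(sub).** Keep the time component and the components at $I_D\cap I_F$, and use $0$ at the other labels of $I_F$. Given $u$, apply the induction hypothesis to $u'=u\cdot\mathbf 1_{I_F}$. The premise of the rule gives $D(u')\ge F(u')=F(u)$.

**(sample).** The terms $\top$ and $\bot$ have majorant $0$ at their respective types. Let $c$ and $c'$ be the budgets given by the two premises at $(e,0),a,n$. Take $(c\vee c')+1$. Averaging the two inequalities proves the claim, since $F(u)=\frac12D(u)+\frac12E(u)$.

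**(seq).** Put $\eta=2^{-n-1}$ and
$$c=C_M\,e\,a\,(n+1),\qquad c'=C_N\,e\,(c[i])\,(n+1).$$
Take $(c^{-i}\vee c')+1$. By (2) and Lemma 1(a), the compound run has a good outcome in each of these two situations:

- $\mu M$ has a $(b,c)$-good outcome with label other than $i$;
- $\mu M$ has a $(b,c)$-good outcome with label $i$, and $\mu N$ then has a $(b,c')$-good outcome.

Condition on any good run of $\mu M$ with label $i$. Its stack is majorized by $c[i]$, so the second stage contributes expected payoff at least $E(u)-\eta$. Now apply the hypothesis for $M$ to the payoff $u[i:=E(u)]$. The total expected payoff is at least
$$D\big(u[i:=E(u)]\big)-2\eta=F(u)-2^{-n}.$$

**(loop).** Let $q=\max_{v\in V_D}v_i$, so that $0<q<1$. Fix an integer $\kappa\ge1$ with $q^\kappa\le\frac12$. Put
$$\nu=\kappa(n+1),\qquad n'=n+1+\nu,\qquad\eta=2^{-n'}.$$
Then $q^\nu+\nu\eta\le2^{-n}$.

*Step 1: budgets for the individual rounds.* We define in $\mathbf T_{k-1}$ sequences $a_s\in\sigma^*$ and $c_s\in D^*$ such that
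$$a\le a_0,\qquad c_s[i]\le a_{s+1},\qquad R\Vdash_ba_s\ \Longrightarrow\ (R,\mu M)\models_b^\eta c_s.\tag{4}$$

If $k\ge2$, put
$$a_0=a,\qquad c_s=C_M\,e\,a_s\,n',\qquad a_{s+1}=c_s[i].$$
This is a recursion at type $\sigma^*$. By (1) and the rank assumption, that type has level at most $k-1$. Property (4) is the induction hypothesis.

If $k=1$, all entries of $\sigma$ are ground. Put
$$c=C_M\,e\,(\mathrm{id},\dots,\mathrm{id})\,n',\qquad g=h_{c[i]},\qquad g_s=h_a\circ g^{s},$$
$$a_s=(g_s,\dots,g_s),\qquad c_s=g_s*c.$$
Here $g^s$ is the $s$-th iterate of $g$, which needs recursion only at type $\mathbb N$. Each $g_s$ is strictly increasing, and $a\le a_0$. Each component of $c_s[i]$ is at most $g_s\circ g=g_{s+1}$, so $c_s[i]\le a_{s+1}$.

Now suppose $R\Vdash_ba_s$. By Lemma 1(a,b), we have $R\Vdash_{b\circ g_s}(\mathrm{id},\dots,\mathrm{id})$ and $\mu\Vdash_{b\circ g_s}e$. The induction hypothesis at the clock $b\circ g_s$ gives $(R,\mu M)\models^\eta_{b\circ g_s}c$. Lemma 1(c) completes the proof of (4).

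*Step 2: the probability estimate.* Put $\bar c=\bigvee_{s<\nu}c_s$. We show that $\bar c^{\,-i}+\nu$ is a suitable budget for the loop.

Fix a payoff $u$ and put $z=F(u)\in[0,1]$. By the definition of $V_F$, every $v\in V_D$ satisfies $\sum_{j\ne i}v_ju(j)\ge(1-v_i)z$. Therefore
$$D(u[i:=x])\ge z-q(z-x)\qquad(0\le x\le z).\tag{5}$$

Let $W_r(R)$ be the expected payoff of $(R,(\mu M)^i)$, counting only outcomes $(\ell,U,j)$ with
$$j\in I_F,\qquad U\Vdash_b\bar c[j],\qquad \ell\le r\,\big(b(|\bar c|)+2\big).$$
We claim that for $0\le r\le\nu$ and every $R\Vdash_ba_{\nu-r}$,
$$W_r(R)\ \ge\ x_r:=\max(0,\ z-q^r-r\eta).$$

For $r=0$ this holds because $x_0=0$. Suppose it holds for some $r<\nu$, and let $R\Vdash_ba_{\nu-r-1}$. Consider a first round whose body has a $(b,c_{\nu-r-1})$-good outcome. This round takes at most $b(|\bar c|)+2$ steps.

- If its label is $j\ne i$, the loop ends and contributes $u(j)$ to $W_{r+1}(R)$.
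- If its label is $i$, the loop restarts on a stack majorized by $a_{\nu-r}$. Its conditional contribution is then at least $x_r$.

By (4) and (5),
$$W_{r+1}(R)\ \ge\ D(u[i:=x_r])-\eta\ \ge\ z-q(q^r+r\eta)-\eta\ \ge\ z-q^{r+1}-(r+1)\eta .$$
Since also $W_{r+1}(R)\ge0$, the claim follows.

Taking $r=\nu$ gives $W_\nu(S)\ge F(u)-2^{-n}$. By (2), all outcomes counted in $W_\nu(S)$ are $(b,\bar c^{\,-i}+\nu)$-good. This finishes the loop case.

Recursion above level 0 was introduced only in Step 1 for $k\ge2$, where its level is at most $k-1$. Hence all the constructed terms lie in $\mathbf T_{k-1}$. ∎

**Proof of Theorem A.** Apply Lemma 3 with empty context, empty stack and the clock $b(m)=2^{m+1}-2$. Put $f(n)=b\big(|C_M\,()\,()\,n|\big)$. By Fact 1, $f\in\mathcal F_k$. Every good outcome takes at most $f(n)$ steps, so (3) gives the stated inequality. For the last assertion take $u=\mathbf 1_J$. ∎

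## 5. The lower bound

A fair loop repeats exactly $m$ times with probability $2^{-m-1}$. Among sufficiently many independent copies, some copy is very likely to do so. We use this to select the $m$-th term of a fundamental sequence.

### 5.1 Slow random variables

All random variables in this section are nonnegative. Write $Y^{(r)}$ for a sum of $r$ independent copies of $Y$. Write $Z\succeq Y$ if $\Pr[Z\ge x]\ge\Pr[Y\ge x]$ for all $x$. This order is preserved by independent sums.

Call $Y$ **$\alpha$-slow** if
$$\Pr\big[\,Y^{(8^{m+1})}\ge H_\alpha(m)\,\big]\ \ge\ 1-2^{-m-1}\qquad\text{for all }m\ge0 .$$
Say that $Z$ **covers** a sequence $(Y_m)$ if, for each $m$, there is an event of probability at least $4^{-m-1}$ conditional on which $Z\succeq Y_m^{(8^{m+2})}$.

**Lemma 4.**

(a) The constant 1 is $0$-slow.

(b) If $Y$ is $\alpha$-slow and $Z\succeq Y^{(8)}$, then $Z$ is $(\alpha+1)$-slow.

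(c) If $\lambda$ is a limit, each $Y_m$ is $\lambda[m]$-slow, and $Z$ covers $(Y_m)$, then $Z$ is $\lambda$-slow.

*Proof.* Part (a) holds because $8^{m+1}\ge m$.

For (b), we have $Z^{(8^{m+1})}\succeq Y^{(8^{m+2})}$. The latter is at least $H_\alpha(m+1)=H_{\alpha+1}(m)$ with probability at least $1-2^{-m-2}$.

For (c), fix $m$. Take $8^{m+1}$ independent copies of $Z$, each with its own copy of the $m$-th event. The probability that none of these events occurs is at most
$$(1-4^{-m-1})^{8^{m+1}}\le\exp(-2^{m+1})\le2^{-m-2}.$$
Otherwise, condition on the first index at which the event occurs. By independence, that copy of $Z$ has its conditional law given the event, so it dominates $Y_m^{(8^{m+2})}$. Except with conditional probability at most $2^{-m-2}$, it is therefore at least
$$H_{\lambda[m]}(m+1)\ge H_{\lambda[m]}(m)=H_\lambda(m).$$
The two error probabilities sum to at most $2^{-m-1}$. ∎

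### 5.2 The programs

From now on we work in the original system. We use the abbreviations
$$\Phi X=[X].\Phi,\qquad M;N=M;\star{\to}N,\qquad M\oplus N=((?a.a);\top{\to}M);\bot{\to}N.$$
Application and sequencing associate to the left. The term $\Phi^rX$ is $\Phi(\cdots(\Phi X))$ with $r$ applications.

Define
$$\sigma_j=o_0\,o_1\cdots o_{j-1},\qquad o_j=(\sigma_j\Rightarrow1\star),$$
with $\sigma_0$ empty. The type $o_j$ has order $j$. By (push), if $\Phi:o_{j+1}$ and $X:o_j$, then $\Phi X:o_j$.

A *$j$-stack* is a stack of closed terms with types $\sigma_j$. If $X:o_j$ is closed and $S$ is a $j$-stack, then $(S,X)$ almost surely exits with $\star$ and an empty stack. This follows from Lemma 3, applied to $X$ and to the entries of $S$.

**Repetition.** Define $A_j:o_{j+1}$ by
$$A_j=\langle g\rangle.\langle x_{j-1}\rangle\cdots\langle x_0\rangle.(P;P;P;P;P;P;P;P),\qquad P=[x_0].\cdots[x_{j-1}].g .$$
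For $j=0$, the term $P$ is just $g$. The run of $(S,A_jX)$ performs eight independent runs of $(S,X)$. Hence
$$\mathrm{toss}(S,A_j^rX)\succeq\mathrm{toss}(S,X)^{(8^r)}.\tag{6}$$

**Geometric iteration.** For $\Phi:o_{j+1}$ and a label $i\notin\{\star,\top,\bot\}$, put
$$L(\Phi)=\big((\langle g\rangle.[\Phi g].i)\oplus\star\big)^i .$$
The body has input $o_j$. It exits with $i$ or $\star$, each with probability $\frac12$ and stack type $o_j$. By (loop), $L(\Phi)$ has input $o_j$ and exits with $\star$ and stack type $o_j$ with probability one.

Operationally, $L(\Phi)$ replaces the top entry $X$ of the stack by the unevaluated term $\Phi^rX$ with probability $2^{-r-1}$, for $r\ge0$. A loop of this shape is used in [1, §7].

Now put
$$\mathrm{It}_j(\Phi)=\langle x\rangle.\Big(\big([\Phi x].L(\Phi)\big)\,;\ L(A_j)\,;\ \langle y\rangle.A_j(A_jy)\Big).$$
After expanding the two loops by $\sigma_j$, the three parts have these input and output stack types:
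$$\sigma_j\ \text{ to }\ \sigma_jo_j,\qquad\sigma_jo_j\ \text{ to }\ \sigma_jo_j,\qquad\sigma_jo_j\ \text{ to }\ \varepsilon .$$
Each part exits with $\star$ with probability one. Thus $\mathrm{It}_j(\Phi):o_{j+1}$, and its two new loops carry data of order $j$.

Let $\Phi$ and $X$ be closed, and let $S$ be a $j$-stack. If the two loops repeat $r$ and $s$ times, the run of $(S,\mathrm{It}_j(\Phi)X)$ reaches
$$\big(S,\ A_j^{s+2}(\Phi^{r+1}X),\ \varepsilon\big).$$
The event $r=s=m$ has probability $4^{-m-1}$, and all later tosses are fresh. By (6),
$$\mathrm{toss}(S,\mathrm{It}_j(\Phi)X)\ \text{ covers }\ \big(\mathrm{toss}(S,\Phi^{m+1}X)\big)_m.\tag{7}$$

Finally, define closed terms $Z_j:o_j$ by
$$Z_0=\star\oplus\star,\qquad Z_1=A_0,\qquad Z_{j+2}=\langle f\rangle.\mathrm{It}_j(f).$$

### 5.3 Representing ordinals

For closed terms of type $o_j$, define *representation* of an ordinal by induction on $j$.

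- $X:o_0$ represents $\alpha$ if $\mathrm{toss}(X)$ is $\alpha$-slow.
- $\Phi:o_{j+1}$ represents $\alpha$ if, whenever $X:o_j$ represents a multiple $\beta$ of $\omega^\alpha$, the term $\Phi X$ represents $\beta+\omega^\alpha$.

For closed terms $X,X_m:o_j$, say that $X$ *covers* $(X_m)$ if $\mathrm{toss}(S,X)$ covers $(\mathrm{toss}(S,X_m))_m$ for every $j$-stack $S$.

**Lemma 5.** Let $\lambda$ be a limit. If $X:o_j$ covers $(X_m)$ and each $X_m$ represents $\lambda[m]$, then $X$ represents $\lambda$.

*Proof.* Use induction on $j$. The case $j=0$ is Lemma 4(c).

Let $X:o_{j+1}$, and let $Y:o_j$ represent a multiple $\beta$ of $\omega^\lambda$. Then $\beta$ is also a multiple of $\omega^{\lambda[m]}$. So $X_mY$ represents
$$\beta+\omega^{\lambda[m]}=(\beta+\omega^\lambda)[m].$$
The run of $(S,XY)$ moves to that of $(S\,Y,X)$ without a toss, and the same holds for each $X_m$. Hence $XY$ covers $(X_mY)$. By the induction hypothesis, $XY$ represents $\beta+\omega^\lambda$. ∎

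**Lemma 6.** If $\Phi:o_{j+1}$ represents $\alpha$, then both $\mathrm{It}_j(\Phi)$ and $Z_{j+2}\Phi$ represent $\alpha+1$. Every $Z_j$ represents $0$.

*Proof.* Let $X:o_j$ represent a multiple $\beta$ of $\omega^{\alpha+1}$. Each $\beta+\omega^\alpha r$ with $r\in\mathbb N$ is a multiple of $\omega^\alpha$. By induction on $m$, the term $\Phi^{m+1}X$ therefore represents
$$\beta+\omega^\alpha(m+1)=(\beta+\omega^{\alpha+1})[m].$$
By (7) and Lemma 5, $\mathrm{It}_j(\Phi)X$ represents $\beta+\omega^{\alpha+1}$. So $\mathrm{It}_j(\Phi)$ represents $\alpha+1$.

On any stack, $Z_{j+2}\Phi$ moves to $\mathrm{It}_j(\Phi)$ in two deterministic steps. Thus (7), and with it the argument just given, also applies to $Z_{j+2}\Phi$.

Every ordinal is a multiple of $\omega^0=1$, so this last statement says exactly that $Z_{j+2}$ represents $0$. The term $Z_1$ represents $0$ by (6) and Lemma 4(b). The term $Z_0$ represents $0$ by Lemma 4(a). ∎

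**Proposition 7.** For $k\ge1$ and $d\ge0$, let
$$M_{k,d}=\mathrm{It}_{k-1}^{\,d}(Z_k)\ Z_{k-1}\cdots Z_1\,Z_0,$$
where the construction $\mathrm{It}_{k-1}$ is applied $d$ times. Then $\vdash M_{k,d}:\varepsilon\Rightarrow1\star$ has a derivation of rank at most $k$, and $\mathrm{toss}(M_{k,d})$ is $\omega_k(d)$-slow.

*Proof.* Every loop in the term carries a single entry of some type $o_j$ with $j\le k-1$. This gives the bound on the rank.

By Lemma 6, $\mathrm{It}_{k-1}^{\,d}(Z_k)$ represents $d$ at type $o_k$. If a term of type $o_{j+1}$ represents $\alpha$, then its application to $Z_j$ represents $0+\omega^\alpha$. After $k$ such applications we reach $\omega_k(d)$ at type $o_0$. ∎

**Proof of Theorem B.** Given $f\in\mathcal F_k$, put
$$g(m)=8^{m+1}\Big(1+\max_{n<2^{3m+7}}f(n)\Big).$$
By Fact 1, $g\in\mathcal F_k$. By Fact 2, there are $d$ and $m_0$ with $H_{\omega_k(d)}(m)\ge g(m)$ for all $m\ge m_0$.

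Let $Y=\mathrm{toss}(M_{k,d})$ and $m\ge m_0$. By Proposition 7, a sum of $8^{m+1}$ independent copies of $Y$ is at least $g(m)$ with probability at least $\frac12$. In that event some copy is at least $g(m)/8^{m+1}$. The union bound gives
$$\Pr\big[Y\ge g(m)/8^{m+1}\big]\ \ge\ 2^{-3m-4}.$$

For $n\ge n_0:=2^{3m_0+4}$, choose $m\ge m_0$ with $2^{3m+4}\le n<2^{3m+7}$. Then $g(m)/8^{m+1}>f(n)$, so
$$\Pr[Y>f(n)]\ge2^{-3m-4}\ge1/n.$$

To cover $n<n_0$ as well, take $M=Z_0;\cdots;Z_0;M_{k,d}$ with more than $\max_{n<n_0}f(n)$ copies of $Z_0$. This changes neither the type nor the rank. ∎

The long runs can also be made typical. For fixed $k$ and $d$, the total program $A_0^{m+1}M_{k,d}$ has size $O(m+1)$ and rank at most $k$. By (6) and Proposition 7, it tosses at least $H_{\omega_k(d)}(m)$ coins with probability at least $1-2^{-m-1}$.

## 6. Proof of Corollary C

**Part 1.** Suppose $\varphi(f(n))=O(n)$ for all $f\in\mathcal F_k$, and let $M$ be a total program of rank at most $k$. Theorem A with $u\equiv1$ gives $f\in\mathcal F_k$ such that $\Pr[\mathrm{time}(M)>f(n)]\le2^{-n}$ for all $n$.

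Let $N$ be the least $n$ with $\mathrm{time}(M)\le f(n)$. Then $\Pr[N>n]\le2^{-n}$, so $\mathbb EN\le2$. Hence
$$\mathbb E\,\varphi(\mathrm{time}(M))\le\mathbb E\,\varphi(f(N))<\infty.$$

Conversely, given $f\in\mathcal F_k$, take $M$ from Theorem B. Then
$$\varphi(f(n))\le(n+1)\,\mathbb E\,\varphi(\mathrm{time}(M))\qquad\text{for all }n.$$
If the expectation is finite, this gives $\varphi(f(n))=O(n)$.

**Part 2.** Let $f(n)$ be a tower of twos of height $n^2$. Then $f\in\mathcal F_1$, and $\log^*f(n)$ is not $O(n)$. Part 1 gives the first claim.

Let $\mathrm{Ack}$ be the diagonal Ackermann function, and put $\varphi(t)=\min\{n:\mathrm{Ack}(n)\ge t\}$. Since $\mathrm{Ack}$ eventually dominates each $f\in\mathcal F_1$, we have $\varphi(f(n))\le n$ for all large $n$. On the other hand, $n\mapsto\mathrm{Ack}(n^2)$ lies in $\mathcal F_2$, and $\varphi(\mathrm{Ack}(n^2))=n^2$. Part 1 gives both remaining claims.

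**Part 3.** The probability $\Pr[\mathrm{time}(M)>\ell]$ is a dyadic rational. It is computed primitive recursively by trying all sequences of $\ell$ tosses. Almost-sure termination of total programs of rank at most $k$ is therefore expressed by the following $\Pi_2$ sentence.

> For every code $\pi$ of a derivation of rank at most $k$ of a total program $M_\pi$, and for every $n$, there is $\ell$ with $\Pr[\mathrm{time}(M_\pi)>\ell]<1/(n+1)$.

Suppose $I\Sigma_k$ proves this sentence. Let $w(\pi,n)$ be the least such $\ell$, and let it be $0$ if $\pi$ is not such a code. Then $w$ is provably total in $I\Sigma_k$, so
$$f(n)=\max_{\pi\le n}w(\pi,n)$$
lies in $\mathcal F_k$. For each valid code $\pi$ and each $n\ge\pi$, we get $\Pr[\mathrm{time}(M_\pi)>f(n)]<1/(n+1)$. This contradicts Theorem B.

The main theorem of [1], restricted to total programs, is the same sentence for the original system without the bound on the rank. A proof of it in PA would use finitely many induction axioms. It would therefore be a proof in some $I\Sigma_k$, which we have just excluded. ∎
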